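\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\sdim}{\mathsf{sdim}}
\newcommand{\pad}{\mathsf{pad}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

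\title{Dimension growth of wreath products\\ and high-dimensional grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\Z \wr (\Z \wr \Z)$ has polynomial dimension growth. This answers a question going back to Dranishnikov and Sapir; previously, not even a subexponential bound was known. The same conclusion holds for every group obtained from groups of finite Assouad--Nagata dimension by taking wreath products, and hence for all free solvable groups. We also show that, at any fixed scale, the dimension of $(\Z^k, \|\cdot\|_1)$ is at most polylogarithmic in $k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about spaces of infinite asymptotic dimension and the rate at which their dimension increases with the scale. Our metric spaces are countable, have integer distances, and have finite balls. We write $\dist$ for the metric and $B(x,r)$ for the closed ball of radius $r$ around $x$. Finitely generated groups carry left-invariant word metrics, and $\Z^k$ carries the $\ell^1$-metric. We let $[n] \defeq \set{1,\ldots,n}$, and $\log$ stands for the base-$2$ logarithm. A family of sets is \emphd{$r$-separated} if any two distinct members are at distance greater than $r$, and \emphd{bounded} if the diameters of its members have a common finite upper bound. The following notion is due to Gromov \cite[\S6.F]{Gro99}.

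\begin{defn}[Dimension growth]
The \emphd{dimension at scale $r$} of a metric space $X$, denoted by $\sdim_X(r)$, is the least $n \in \N$ such that $X$ is covered by $n+1$ bounded $r$-separated families. We say that $X$ has \emphd{polynomial dimension growth} if $\sdim_X(r) = O(r^M)$ for some $M$, and \emphd{subexponential dimension growth} if $\sdim_X(r) \leq 2^{o(r)}$.
\end{defn}

The asymptotic dimension of $X$ is the supremum of $\sdim_X$. For a finitely generated group, $\sdim_X$ is always at most exponential, and any improvement on this trivial bound has strong consequences. Dranishnikov \cite{Dra06} showed that polynomial dimension growth implies Yu's property A, and Ozawa weakened the assumption:

\begin{theo}[Ozawa \cite{Oza12}]
Finitely generated groups of subexponential dimension growth have property A.
\end{theo}

It is not known whether the converse holds, even for amenable groups. This problem has recently become relevant in descriptive set theory. Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite[Conjecture F]{GMRS26} proposed an approach to Weiss's question on the hyperfiniteness of amenable group actions, whose first step requires all finitely generated amenable groups to have subexponential dimension growth.

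The basic test cases are the \emphd{wreath products} $A \wr Q \defeq (\bigoplus_Q A) \rtimes Q$. When these are iterated with the brackets on the left, the answer is known:

\begin{theo}[Dranishnikov--Sapir \cite{DS12}]\label{theo:DS}
The groups $(\cdots((\Z \wr \Z) \wr \Z) \cdots) \wr \Z$ have polynomial dimension growth.
\end{theo}

Moving the brackets changes the picture. Since $\Z \wr \Z$ has exponential volume growth, $\Z \wr (\Z \wr \Z)$ contains copies of $\Z^k$ whose standard generators have length $O(\log k)$. Thus, if $\sdim_{\Z^k}(2)$ were at least a fixed positive power of $k$, this solvable group would fail to have subexponential dimension growth. The following problems arise from \cite[\S4 and Question 3.9]{DS12} and are listed as open in \cite[\S1]{GMRS26}:

\begin{ques}\label{ques:main}
Does $\Z \wr (\Z \wr \Z)$ have subexponential dimension growth? How does $\sdim_{\Z^k}(2)$ grow with $k$?
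\end{ques}

We answer the first question affirmatively, with a polynomial bound and for a much larger class of groups. Recall that $X$ has \emphd{finite Assouad--Nagata dimension} if there are $d$, $\kappa \in \N$ such that, for every $s \geq 1$, the space $X$ is covered by $d+1$ many $s$-separated families of sets of diameter at most $\kappa s$. Examples include $\Z^d$ and finitely generated free groups.

\begin{theo}[Main result: wreath products]\label{theo:main}
Let $\mathcal{W}$ be the smallest class of groups that includes all finitely generated groups of finite Assouad--Nagata dimension and contains $A \wr Q$ whenever it contains $A$ and $Q$. Then every finitely generated subgroup of a group in $\mathcal{W}$ has polynomial dimension growth.
\end{theo}

By the Magnus embedding \cite{Mag39}, the free solvable group of rank $d$ and derived length $n+1$ embeds into $\Z^d \wr Q$, where $Q$ is the free solvable group of rank $d$ and derived length $n$. Hence we obtain:

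\begin{corl}[Solvable groups]
The following groups have polynomial dimension growth:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Z \wr (\Z \wr \Z)$ and, more generally, every iterated wreath product of finitely many copies of $\Z$, with any bracketing;
\item every free solvable group of finite rank.
\end{enumerate}
\end{corl}

For the second part of Question~\ref{ques:main}, the best earlier upper bound that we know of is $k$, the asymptotic dimension of $\Z^k$. We replace it by a polylogarithmic one:

\begin{theo}[Grids]\label{theo:grids}
There is an absolute constant $M$ such that $\sdim_{\Z^k}(r) \leq (r + \log k)^M$ for all $k \geq 1$ and $r \geq 2$.
\end{theo}

The exponents given by our proofs are very large, and we have not tried to reduce them. However, the polynomial dependence on $r$ in Theorems~\ref{theo:main} and \ref{theo:grids} cannot be made subpolynomial; see Proposition~\ref{prop:lower}.

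We now describe the method. Its outline parallels an idea of Bernshteyn and Yu \cite{BY24}, who lowered the dimension of grid embeddings of Borel graphs by treating short and long distances separately. Their key lemma \cite[Lemma 1.11]{BY24} uses folding to produce a Lipschitz map with few coordinates that is injective only up to a given distance $R$, and a second map takes care of the larger distances. We divide the work in the same way, between the two objects defined next.

A \emphd{list} is a finite nonempty sequence, and fractions of a list are counted with multiplicity. A map \emphd{cuts} a set if it is not constant on that set, and it \emphd{separates} $x$ and $y$ if it cuts $\set{x,y}$. A partition \emphd{cuts} a set if the set meets at least two of its cells.

\begin{defn}[Padded lists]
For an integer $r \geq 2$, a list of bounded partitions of $X$ is \emphd{$r$-padded} if each ball of radius $r$ is cut by at most a $1/r$ fraction of them. We let $\pad_X(r)$ be the least length of an $r$-padded list, or $\infty$ if there is none.
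\end{defn}

\begin{defn}[Local codes]\label{defn:codes}
Let $C$, $r_0 \geq 2$ be integers. A metric space $X$ has \emphd{$(C,r_0)$-local codes} if, for all integers $R \geq r \geq r_0$, every ball of radius $R$ has at most $2^{R^C}$ points and there is a list of at most $R^C$ maps $X \to \set{\pm 1}$ such that:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} each ball of radius $r$ is cut by at most a $1/r$ fraction of the maps, and
\item\label{L2} any two points $x$, $y$ with $r^C \leq \dist(x,y) \leq R$ are separated by at least a $1/C$ fraction of the maps.
\end{enumerate}
We call such a list an \emphd{$(r,R)$-code}.
\end{defn}

Local codes are our counterpart of the locally injective Lipschitz maps in \cite{BY24}. They say nothing about points at distance greater than $R$, and this is why they can be short. Long distances are handled by a padded list, which may have far too many entries. In \cite{BY24} the two ingredients are concatenated. Here we instead let the local code of a point \emph{select} the partition used at that point, which makes the list exponentially shorter:

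\begin{lemma}[Key lemma]\label{lemma:key}
For every $C \geq 2$, there are integers $K$, $M$, $r_1 \geq 2$ with the following property. If $X$ has $(C,r_0)$-local codes and $r \geq \max\set{r_0,r_1}$, then
\[
\pad_X(r^K) \leq 2^r \quad \Longrightarrow \quad \pad_X(r) \leq r^M.
\]
\end{lemma}

The selection rule is Trevisan's randomness extractor \cite{Tre01}, which is built on the Nisan--Wigderson generator \cite{NW94}. The rule fails at some points, but Trevisan's analysis shows that every large ball contains few of them. We cover those points by the random ball carving of Calinescu, Karloff, and Rabani \cite{CKR05}, combined with the Lov\'asz Local Lemma as in the padded decompositions of \cite{KL07,BY23}.

In \S\ref{sec:apply} we construct local codes and deduce Theorems~\ref{theo:main} and \ref{theo:grids} from Lemma~\ref{lemma:key}, which is proved in \S\ref{sec:key}. Lower bounds, a Borel version of Theorem~\ref{theo:grids}, and the remaining open problems are discussed in \S\ref{sec:further}.

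\section{Proofs of Theorems~\ref{theo:main} and \ref{theo:grids} assuming Lemma~\ref{lemma:key}}\label{sec:apply}

\subsection{Iterating the key lemma}

Both $\sdim_X$ and $\pad_X$ are nondecreasing, and
\begin{equation}\label{eq:sdim}
\sdim_X(r) \,<\, \pad_X(r) \quad \text{whenever } \pad_X(r) < \infty.
\end{equation}
Indeed, take an $r$-padded list and shrink each cell $P$ of each partition to $\set{x : B(x,r) \subseteq P}$. Every partition turns into a bounded $r$-separated family, and these families cover $X$.

We will also use the following observation. A list of length $N$ can be \emphd{stretched} to any length $N' \geq N$ by repeating each entry $\lfloor N'/N \rfloor$ or $\lceil N'/N \rceil$ times. This at most doubles the fraction of the entries having any given property.

Call a function $f$ \emphd{polynomially bounded} if $f(s) = O(s^m)$ for some $m$. The point of the next theorem is that its conclusion does not depend on this exponent $m$ or on the implied constant.

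\begin{theo}[Dimension reduction]\label{theo:reduction}
For every $C \geq 2$, there are integers $M$, $r_1 \geq 2$ with the following property. If $X$ has $(C,r_0)$-local codes and $\pad_X$ is polynomially bounded, then $\pad_X(r) \leq r^M$ for all $r \geq \max\set{r_0,r_1}$.
\end{theo}
\begin{proof}
Take $K$, $M$, $r_1$ from Lemma~\ref{lemma:key} and increase $r_1$ so that $s^{KM} \leq 2^s$ for all $s \geq r_1$. Fix $r \geq \max\set{r_0,r_1}$ and let $s_j \defeq r^{K^j}$. Since $s_{j+1} = s_j^K$ and $\pad_X$ is polynomially bounded, the inequality
\begin{equation}\label{eq:descent}
\pad_X(s_{j+1}) \,\leq\, 2^{s_j}
\end{equation}
holds for all large $j$. If it holds for some $j \geq 1$, then Lemma~\ref{lemma:key} gives $\pad_X(s_j) \leq s_j^M = s_{j-1}^{KM} \leq 2^{s_{j-1}}$, which is \eqref{eq:descent} for $j-1$. Hence \eqref{eq:descent} holds for $j = 0$, and we apply Lemma~\ref{lemma:key} once more.
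\end{proof}

\subsection{Grids}

We build local codes by folding linear functions periodically (compare \cite[Lemma 3.6]{BY24}). Random linear functions with a random shift are a standard device in locality-sensitive hashing \cite{DIIM04}.

\begin{lemma}\label{lemma:fold}
For all integers $k$, $R$, $\Lambda \geq 1$, there is a list $\Phi(k,R,\Lambda)$ of $O(\Lambda R \log(2k+1))$ maps $\Z^k \to \set{\pm1}$, where the implied constant is absolute, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{fold:a} for every $r \geq 1$, each ball of radius $r$ is cut by at most a $3r/\Lambda$ fraction of the maps, and
\item\label{fold:b} any $y$, $y' \in \Z^k$ with $\|y-y'\|_1 \leq R$ and $\|y-y'\|_2 \geq \Lambda$ are separated by at least a $1/50$ fraction of the maps.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the set of all $v \in \Z^k$ with $\|v\|_1 \leq R$ and $\|v\|_2 \geq \Lambda$. Note that $|V| \leq (2k+1)^R$. Pick $w \in [-1,1]^k$ uniformly at random. For $v \in V$, put $t_j \defeq \pi v_j/\Lambda$, so that $\sum_j t_j^2 \geq 1$. The inequality $|\sin t/t| \leq \exp(-\min\set{t^2,1}/7)$, where $\sin 0/0 \defeq 1$, yields
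\[
\E \cos\frac{\pi \langle w,v\rangle}{\Lambda} \,=\, \prod_{j=1}^k \frac{\sin t_j}{t_j} \,\leq\, e^{-1/7} \,<\, 0.87.
\]
By Hoeffding's inequality and the union bound, there is a list $W$ of $O(R\log(2k+1))$ vectors in $[-1,1]^k$ over which the average of $\cos(\pi\langle w,v\rangle/\Lambda)$ is at most $0.9$ for every $v \in V$. Let $\delta(w,v)$ be the distance from $\langle w,v\rangle$ to $2\Lambda\Z$. Since $1 - \cos t \leq |t|$, the average of $\delta(w,v)/\Lambda$ over $W$ is at least $0.1/\pi > 1/32$.

Let $\Theta \subseteq \R/2\Lambda\Z$ consist of the $200\Lambda$ multiples of $1/100$. Our list comprises the maps
\[
\phi_{w,\theta}(y) \,\defeq\, (-1)^{\lfloor (\langle w,y\rangle + \theta)/\Lambda\rfloor} \qquad (w \in W,\ \theta \in \Theta).
\]
The function $\langle w,\cdot\rangle$ sends a ball of radius $r$ into an interval of length $2r$. So, for fixed $w$, the values of $\theta$ for which $\phi_{w,\theta}$ cuts the ball lie in two arcs of length $2r$. These arcs contain at most $400r+2$ points of $\Theta$, which proves \ref{fold:a}. If $v = y-y' \in V$, then the values of $\theta \in \R/2\Lambda\Z$ for which $\phi_{w,\theta}$ separates $y$ and $y'$ form two disjoint arcs of length $\delta(w,v)$. They contain at least a $\delta(w,v)/\Lambda - 1/100$ fraction of $\Theta$. As $1/32 - 1/100 > 1/50$, averaging over $W$ proves \ref{fold:b}.
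\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:grids}]
Let $r_0 \defeq \lceil \log(2k+1)\rceil$ and $R \geq r \geq r_0$. Balls of radius $R$ in $\Z^k$ have at most $(2k+1)^R \leq 2^{R^2}$ points. The list $\Phi(k,R,3r^2)$ has length $O(R^4)$ and satisfies \ref{L1}. Integer vectors satisfy $\|v\|_2^2 \geq \|v\|_1$, so any two points at distance between $9r^4$ and $R$ are separated by at least a $1/50$ fraction of this list. Thus $\Z^k$ has $(C,r_0)$-local codes for an absolute constant $C$.

Next, given $s \geq 2$, partition $\Z^k$ into cubes of side $L \defeq 2ks^2$ and consider the $L$ translates of this partition by the vectors $(t,\ldots,t)$ with $0 \leq t < L$. A ball of radius $s$ is cut by at most $2ks = L/s$ of them, so $\pad_{\Z^k}(s) \leq 2ks^2$. Theorem~\ref{theo:reduction} and \eqref{eq:sdim} now give $\sdim_{\Z^k}(r) \leq \max\set{r,r_0,r_1}^M$ for all $r \geq 2$, where $M$ and $r_1$ are absolute constants. The result follows after increasing $M$.
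\end{proof}

\subsection{Wreath products}

Call a group $G$ with a fixed finite generating set \emphd{good} if $\pad_G$ is polynomially bounded and $G$ has $(C,2)$-local codes for some $C$. The volume bound in Definition~\ref{defn:codes} is automatic for finitely generated groups once $C$ is large. Moreover, since $R \geq r \geq 2$, the quantities $R^C$ and $r^C$ in that definition may be replaced by arbitrary polynomials in $R$ and $r$ respectively.

\begin{lemma}\label{lemma:base}
Every finitely generated group $G$ of finite Assouad--Nagata dimension is good.
\end{lemma}
\begin{proof}
Let $d$ and $\kappa$ witness the assumption. Fix $R \geq r \geq 2$ and set $L \defeq 2(d+1)r^2$. Cover $G$ by $4L$-separated families $\mathcal{U}_0, \ldots, \mathcal{U}_d$ of sets of diameter at most $4\kappa L$. For $0 \leq t < L$, assign to $x \in G$ the pair $(i,U)$, where $i$ is least such that $\dist(x,\bigcup\mathcal{U}_i) \leq t$ and $U \in \mathcal{U}_i$ satisfies $\dist(x,U) \leq t$. Let $\mathcal{P}_t$ be the partition into the fibers of this assignment. Its cells have diameter at most $\rho \defeq (4\kappa+2)L$.

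A ball $B(x,r)$ comes within distance $t$ of at most one member of each $\mathcal{U}_i$. Hence it is cut by $\mathcal{P}_t$ only if $-r \leq t - \dist(x,\bigcup\mathcal{U}_i) < r$ for some $i$, which happens for at most $2r(d+1) = L/r$ values of $t$. Therefore, $\pad_G(r) \leq L$.

Color the cells of each $\mathcal{P}_t$ greedily so that distinct cells at distance at most $R$ get different colors. This takes at most $k \defeq |B(1,\rho+R)| \leq 2^{O(R^2)}$ colors. Let $h_t(x) \in \Z^k$ be the standard basis vector indexed by the color of the cell containing $x$. The maps $\phi \circ h_t$ with $0 \leq t < L$ and $\phi \in \Phi(k,2,1)$ form a list of length $O(R^4)$ that satisfies \ref{L1}. If $\rho < \dist(x,y) \leq R$, then $h_t(x) \neq h_t(y)$ for all $t$, so $x$ and $y$ are separated by at least a $1/50$ fraction of the list.
\end{proof}

Now let $A$ and $Q$ be good groups and let $G \defeq A \wr Q$. We write the elements of $G$ as pairs $(a,q)$, where $q \in Q$ and $a \colon Q \to A$ is finitely supported. We use the standard generators: one step multiplies either $q$ by a generator of $Q$ or $a(q)$ by a generator of $A$. Given $x = (a,q)$ and $y = (a',q')$, let $D \defeq \set{u \in Q : a(u) \neq a'(u)}$. Then:
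\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} $D \cup \set{q'} \subseteq B(q,\dist(x,y))$ and $\sum_{u \in D} \dist(a(u),a'(u)) \leq \dist(x,y)$;
\item\label{W2} if $D \cup \set{q'} \subseteq B(q,\rho)$, $|D| \leq \rho$, and $\dist(a(u),a'(u)) \leq \rho$ for all $u$, then $\dist(x,y) \leq 4\rho^2$.
\end{enumerate}
For \ref{W2}, make a round trip from $q$ to each $u \in D$, correcting the value at $u$, and then walk to $q'$.

In the next proof, a discrepancy between $a$ and $a'$ far from $q$ is detected by recording the part of $a$ on the other side of a cut in $Q$. This is modeled on the wall structures of Cornulier, Stalder, and Valette \cite{CSV12}.

\begin{lemma}\label{lemma:wrcodes}
The group $G$ has $(C',2)$-local codes for some $C'$.
\end{lemma}
\begin{proof}
Suppose that $A$ and $Q$ have $(C,2)$-local codes, and fix $R \geq r \geq 2$. Set $\Lambda \defeq 6Cr^2$ and $\rho \defeq \Lambda^C$. Let $\mathcal{B}$ be an $(r,R)$-code for $Q$ and let $\mathcal{A}$ be a $(\Lambda,\max\set{R,\Lambda})$-code for $A$. Choose greedy colorings $\chi \colon Q \to [k]$ and $\chi' \colon A \to [k]$ that are injective on all balls of radius $R$, where $k \leq 2^{O(R)}$. For $\alpha \in \mathcal{A}$, define $g_\alpha \colon A \to \Z$ by
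\[
g_\alpha(b) \,\defeq\, \alpha(b) \cdot \min\bigl\{\Lambda,\ \dist\bigl(b, \alpha^{-1}(-\alpha(b))\bigr)\bigr\}.
\]
This function is $2$-Lipschitz. Let $(e_i)$ and $(e_{i,j})$ be the standard bases of $\Z^k$ and $\Z^{k^2}$. For $\alpha \in \mathcal{A}$ and $\beta \in \mathcal{B}$, put
\begin{align*}
h(a,q) &\,\defeq\, \sum_{u \in Q} \bigl(e_{\chi(u),\chi'(a(u))} - e_{\chi(u),\chi'(1)}\bigr) \,\in\, \Z^{k^2},\\
h^\beta(a,q) &\,\defeq\, \sum_{u \,:\, \beta(u) \neq \beta(q)} \bigl(e_{\chi(u),\chi'(a(u))} - e_{\chi(u),\chi'(1)}\bigr) \,\in\, \Z^{k^2},\\
h_\alpha(a,q) &\,\defeq\, \sum_{u \in Q} \bigl(g_\alpha(a(u)) - g_\alpha(1)\bigr)\, e_{\chi(u)} \,\in\, \Z^k.
\end{align*}
All these sums have finitely many nonzero terms. The maps $h$ and $h_\alpha$ are $2$-Lipschitz. By \ref{W1}, the map $h^\beta$ is constant on $B((a,q),r)$ whenever $\beta$ is constant on $B(q,r)$. Consider the following four lists of maps $G \to \set{\pm 1}$:
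\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{list1} $(a,q) \mapsto \beta(q)$, for $\beta \in \mathcal{B}$;
\item\label{list2} $\phi \circ h^\beta$, for $\beta \in \mathcal{B}$ and $\phi \in \Phi(k^2,2R,1)$;
\item\label{list3} $\phi \circ h$, for $\phi \in \Phi(k^2,2R,\Lambda)$;
\item\label{list4} $\phi \circ h_\alpha$, for $\alpha \in \mathcal{A}$ and $\phi \in \Phi(k,2R,\Lambda)$.
\end{enumerate}
Their lengths are bounded by a polynomial in $R$. Each of them satisfies \ref{L1}: the first two by the choice of $\mathcal{B}$, and the last two by Lemma~\ref{lemma:fold}\ref{fold:a}, since $6r/\Lambda \leq 1/r$.

Suppose that $x = (a,q)$ and $y = (a',q')$ satisfy $4\rho^2 < \dist(x,y) \leq R$. We claim that $x$ and $y$ are separated by at least a $1/(100C)$ fraction of one of the four lists. By \ref{W1}, $\chi$ is injective on $D$, and $\chi'(a(u)) \neq \chi'(a'(u))$ for all $u \in D$. By \ref{W2}, one of the following cases occurs.

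\smallskip
\emph{Case 1: $\dist(q,u) > \rho$ for some $u \in D \cup \set{q'}$.} At least a $1/C$ fraction of $\mathcal{B}$ separates $q$ and $u$. If at least a $1/(2C)$ fraction separates $q$ and $q'$, we use list \ref{list1}. Otherwise, $u \in D$ and $\beta(q) = \beta(q') \neq \beta(u)$ for at least a $1/(2C)$ fraction of $\beta \in \mathcal{B}$. For each such $\beta$, the vector $h^\beta(x) - h^\beta(y)$ is nonzero and has $\ell^1$-norm at most $2|D| \leq 2R$. By Lemma~\ref{lemma:fold}\ref{fold:b}, list \ref{list2} works.

\smallskip
\emph{Case 2: $|D| > \rho$.} Then $\|h(x) - h(y)\|_2^2 = 2|D| \geq \Lambda^2$, so list \ref{list3} works.

\smallskip
\emph{Case 3: $\dist(a(u),a'(u)) > \rho$ for some $u \in D$.} At least a $1/C - 1/\Lambda \geq 1/(2C)$ fraction of the maps $\alpha \in \mathcal{A}$ separate $a(u)$ and $a'(u)$ without cutting $B(a(u),\Lambda)$. For each such $\alpha$, the $\chi(u)$-th coordinate of $h_\alpha(x) - h_\alpha(y)$ equals $g_\alpha(a(u)) - g_\alpha(a'(u))$, which has absolute value at least $\Lambda$. So list \ref{list4} works.

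\smallskip
Finally, repeat each list until its length is the product of the four lengths, and concatenate the results. The combined list has length polynomial in $R$ and satisfies \ref{L1}. At least a $1/(400C)$ fraction of it separates any two points at distance in $(4\rho^2, R]$, and $4\rho^2$ is a polynomial in $r$.
\end{proof}

\begin{lemma}\label{lemma:wrpad}
The function $\pad_G$ is polynomially bounded.
\end{lemma}
\begin{proof}
For a finite nonempty set $F \subseteq Q$, let
\[
X_F \,\defeq\, \set{(a,q) \in G \,:\, q \in F \text{ and } a(u) = 1 \text{ for all } u \notin F},
\]
with the metric restricted from $G$. Given $s \geq 2$, fix a shortest $(s|F|)$-padded list for $A$. Each tuple $(\mathcal{P}_u)_{u \in F}$ of entries of this list defines a partition of $X_F$, in which $(a,q)$ and $(a',q')$ share a cell when $a(u)$ and $a'(u)$ share a cell of $\mathcal{P}_u$ for all $u \in F$. These partitions are bounded by \ref{W2}. By \ref{W1} and the union bound, they form an $s$-padded list. Hence
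\[
\pad_{X_F}(s) \,\leq\, \pad_A(s|F|)^{|F|},
\]
so $\pad_{X_F}$ is polynomially bounded, with an exponent that depends on $F$. Local codes pass to subspaces, so $X_F$ has $(C',2)$-local codes by Lemma~\ref{lemma:wrcodes}. Theorem~\ref{theo:reduction} therefore provides $M$ and $r_1$, \emph{independent of $F$}, such that $\pad_{X_F}(s) \leq s^M$ for all $s \geq r_1$.

Fix $r \geq r_1$. By stretching, each $X_F$ has a list of exactly $N \defeq (4r)^M$ bounded partitions in which each ball of radius $r$ is cut by at most a $1/(2r)$ fraction. Let $(\mathcal{Q}_i)$ be a shortest $4r$-padded list for $Q$. For each $i$, split $G$ into \emph{blocks}: $(a,q)$ and $(a',q')$ are in the same block if $q$ and $q'$ lie in the same cell $F \in \mathcal{Q}_i$ and $a = a'$ outside $F$. Each block is a left translate of some $X_F$. The cells $F$ have uniformly bounded diameter, so only finitely many blocks occur up to translation. We fix one of the above lists for each translation type and transfer it to all blocks of that type.

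For $j \in [N]$, let $\mathcal{P}_{i,j}$ be obtained by subdividing every block for $\mathcal{Q}_i$ according to the $j$-th entry of its list. This is a bounded partition of $G$. If $\mathcal{Q}_i$ does not cut $B(q,r)$, then $B((a,q),r)$ lies in a single block by \ref{W1}. So $B((a,q),r)$ is cut by at most a $1/(4r) + 1/(2r) < 1/r$ fraction of the partitions $\mathcal{P}_{i,j}$. We conclude that $\pad_G(r) \leq (4r)^M \pad_Q(4r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemmas~\ref{lemma:base}, \ref{lemma:wrcodes}, and \ref{lemma:wrpad}, every $G \in \mathcal{W}$ is good for a suitable generating set. By \eqref{eq:sdim}, it has polynomial dimension growth. If $H \leq G$ is finitely generated, then the inclusion is $\lambda$-Lipschitz for some $\lambda \in \N$, and bounded families in $G$ restrict to bounded families in $H$. Hence $\sdim_H(r) \leq \sdim_G(\lambda r)$.
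\end{proof}

\section{Proof of Lemma~\ref{lemma:key}}\label{sec:key}

Throughout this section, $X$ is a space with $(C,r_0)$-local codes, and $r \geq r_0$ is an integer that is sufficiently large in terms of $C$ alone. We set
\[
R \,\defeq\, r^{20C^2} \qquad \text{and} \qquad K \,\defeq\, 20C^2+1,
\]
and let $n = 2^\ell$ be the power of $2$ with $R^{C+1} \leq n < 2R^{C+1}$. Expectations over finite sets are taken with respect to the uniform distribution.

\subsection{List decoding}

We first improve the code so that distant points are almost uncorrelated. This is the usual amplification by taking products, followed by the Johnson bound.

\begin{lemma}\label{lemma:list}
There are maps $\gamma_z \colon X \to \set{\pm1}$, indexed by $z \in \set{0,1}^\ell$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{list:a} each ball of radius $r$ is cut by at most an $r^{-3}$ fraction of the maps, and
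\item\label{list:b} for every $g \colon \set{0,1}^\ell \to [-1,1]$, each ball of radius $R$ contains at most $2r^6 \cdot 2^{R^{1/4}}$ points $x$ with $\E_z[\gamma_z(x)g(z)] > r^{-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_1, \ldots, \beta_m$ be an $(r^5,2R)$-code, so $m \leq (2R)^C$. Perform $r$ independent trials, each of which chooses nothing with probability $1/2$ and otherwise chooses a uniformly random index $i \in [m]$. Let $\gamma$ be the product of the maps $\beta_i$ over the chosen indices, with multiplicity. For $I \subseteq [m]$, let $\nu_I$ be the number of trials that choose an index in $I$. If $|I| = pm$, then
\[
\E\, \mathbf{1}[\nu_I > 0] \,\leq\, rp \qquad \text{and} \qquad \E\, (-1)^{\nu_I} \,=\, (1-p)^r.
\]
Repeat the whole experiment $n$ times independently. By Hoeffding's inequality, the probability that one of these $2^{m+1}$ random variables has its empirical mean further than $r^{-7}$ from its expectation is at most $2^{m+2}\exp(-nr^{-14}/2) < 1$. Fix an outcome for which this does not happen, and let $(\gamma_z)$ be the resulting maps.

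Let $I$ be the set of all $i$ such that $\beta_i$ cuts a given ball of radius $r$. Then $p \leq r^{-5}$, so at most an $r^{-4} + r^{-7} \leq r^{-3}$ fraction of the maps $\gamma_z$ cut that ball. This proves \ref{list:a}. Similarly, taking $I$ to be the set of all $i$ such that $\beta_i$ separates $x$ and $y$, we get
\begin{equation}\label{eq:corr}
r^{5C} \leq \dist(x,y) \leq 2R \quad \Longrightarrow \quad \E_z[\gamma_z(x)\gamma_z(y)] \,\leq\, (1-1/C)^r + r^{-7} \,\leq\, r^{-6}/2.
\end{equation}

Among the points counted in \ref{list:b}, choose a maximal set $x_1, \ldots, x_L$ with pairwise distances at least $r^{5C}$. By the Cauchy--Schwarz inequality and \eqref{eq:corr},
\[
L^2r^{-6} \,\leq\, \Bigl(\E_z\Bigl[g(z)\sum_{i=1}^L \gamma_z(x_i)\Bigr]\Bigr)^2 \,\leq\, \E_z\Bigl(\sum_{i=1}^L \gamma_z(x_i)\Bigr)^2 \,\leq\, L + L^2r^{-6}/2,
\]
so $L \leq 2r^6$. By maximality, the balls $B(x_i,r^{5C})$ contain all the points in question. Each of these balls has at most $2^{r^{5C^2}} = 2^{R^{1/4}}$ points.
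\end{proof}

\subsection{Selectors}

The construction and the analysis in this subsection follow Trevisan \cite{Tre01}. Set $\Delta \defeq 4(C+1)$ and $H \defeq 8^\Delta$. Two independent uniformly random functions $[\ell] \to [H]$ agree in more than $\ell/\Delta$ places with probability at most $2^\ell H^{-\ell/\Delta} = n^{-2}$. Since $r < n$, we can fix functions $\sigma_1, \ldots, \sigma_r \colon [\ell] \to [H]$ any two of which agree in at most $\ell/\Delta$ places.

A \emphd{seed} is a map $c \colon [\ell] \times [H] \to \set{0,1}$; there are $n^H$ seeds. For $j \in [r]$, define $c_j \in \set{0,1}^\ell$ by $c_j(p) \defeq c(p,\sigma_j(p))$. The \emphd{selector} associated to $c$ is the map
\[
\iota_c \colon X \to \set{\pm1}^r, \qquad \iota_c(x) \,\defeq\, \bigl(\gamma_{c_1}(x), \ldots, \gamma_{c_r}(x)\bigr).
\]

\begin{lemma}\label{lemma:select}
The selectors have the following properties.
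\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{sel:a} Each ball of radius $r$ is cut by $\iota_c$ for at most an $r^{-2}$ fraction of the seeds $c$.
\item\label{sel:b} If $T \subseteq \set{\pm1}^r$ and $|T| \leq r^{-2}2^r$, then each ball of radius $R$ contains at most $2^{\sqrt{R}}$ points $x$ such that $\iota_c(x) \in T$ for more than a $2r^{-2}$ fraction of the seeds $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c$ is uniformly distributed, then so is each $c_j$. Hence \ref{sel:a} follows from Lemma~\ref{lemma:list}\ref{list:a} and the union bound.

For \ref{sel:b}, given $0 \leq j \leq r$ and $b \in \set{\pm1}^j$, let $F_j(b)$ be the fraction of the extensions of $b$ to $\set{\pm1}^r$ that belong to $T$. For $j \geq 1$, $b \in \set{\pm1}^{j-1}$, and $b' \in \set{\pm1}$, we have
\[
F_j(b,b') - F_{j-1}(b) \,=\, b'\,G_j(b), \quad \text{where} \quad G_j(b) \,\defeq\, \tfrac12\bigl(F_j(b,1) - F_j(b,-1)\bigr) \,\in\, [-1,1].
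\]
Suppose that $x$ is as in \ref{sel:b}, and let $p_j \defeq \E_c F_j(\gamma_{c_1}(x), \ldots, \gamma_{c_j}(x))$. Then $p_0 \leq r^{-2}$ and $p_r > 2r^{-2}$, so some $j \in [r]$ satisfies
\[
\E_c\bigl[\gamma_{c_j}(x)\, G_j\bigl(\gamma_{c_1}(x), \ldots, \gamma_{c_{j-1}}(x)\bigr)\bigr] \,=\, p_j - p_{j-1} \,>\, r^{-3}.
\]
By averaging, we can fix the values of $c$ outside the graph of $\sigma_j$ so that the conditional expectation still exceeds $r^{-3}$. The remaining values of $c$ form the string $z = c_j$. For each $i < j$, the quantity $\gamma_{c_i}(x)$ is now a function $f_i(z) \in \set{\pm1}$ that depends only on the bits $z(p)$ with $\sigma_i(p) = \sigma_j(p)$. Thus,
\[
\E_z[\gamma_z(x)g(z)] \,>\, r^{-3}, \quad \text{where} \quad g(z) \,\defeq\, G_j\bigl(f_1(z), \ldots, f_{j-1}(z)\bigr).
\]
The function $G_j$ depends only on $T$ and $j$. Given $i$ and $j$, the function $f_i$ is specified by a table of at most $2^{\ell/\Delta} = n^{1/\Delta} \leq 2R^{1/4}$ signs. Therefore, $g$ belongs to a set of at most $r \cdot 2^{2rR^{1/4}}$ functions, and this set does not depend on $x$. By Lemma~\ref{lemma:list}\ref{list:b}, the number of such points $x$ in a ball of radius $R$ is at most
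\[
r \cdot 2^{2rR^{1/4}} \cdot 2r^6 \cdot 2^{R^{1/4}} \,\leq\, 2^{\sqrt{R}}. \qedhere
\]
\end{proof}

\subsection{Covering the exceptional points}

We use the Lov\'asz Local Lemma \cite{EL75} in the following form. Consider finitely many events of probability at most $p$, each of which is mutually independent of all but at most $d$ of the others. If $ep(d+1) \leq 1$, then with positive probability none of them occurs.

Given $S \subseteq X$, a \emphd{clustering} around $S$ is a map $\psi \colon \dom(\psi) \to S$ such that $S \subseteq \dom(\psi) \subseteq X$ and $\dist(y,\psi(y)) \leq R$ for all $y \in \dom(\psi)$. We say that $\psi$ is \emphd{safe} at $x$ if the ball $B(x,r)$ is either disjoint from $\dom(\psi)$ or contained in a single fiber of $\psi$.

\begin{lemma}\label{lemma:carve}
Suppose that $S \subseteq X$ has at most $2^{\sqrt{R}}$ points in each ball of radius $R$. Then there is a list of at most $R^{C+2}$ clusterings around $S$ such that, at each $x \in X$, all but at most a $2r^{-2}$ fraction of them are safe.
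\end{lemma}
\begin{proof}
Let $J \defeq \lfloor R/(2r)\rfloor$. For $j \in [J]$ and a linear order $\prec$ on $S$, let $\psi_{j,\prec}(y)$ be the $\prec$-least point of $S \cap B(y,(2j-1)r)$, provided that this set is nonempty. Then $\psi_{j,\prec}$ is a clustering around $S$.

Fix $x \in X$, and let $a_j \defeq |S \cap B(x,2jr)|$ for $0 \leq j \leq J$. If $a_j = 0$, then $\psi_{j,\prec}$ is safe at $x$. It is also safe at $x$ if the $\prec$-least point of $S \cap B(x,2jr)$ lies in $B(x,2(j-1)r)$, because then all of $B(x,r)$ is sent to that point. Suppose that $\prec$ is induced by independent uniform labels in $[0,1]$. When $a_j > 0$, the probability that $\psi_{j,\prec}$ is unsafe at $x$ is at most $1 - a_{j-1}/a_j$. This is at most $1$ for the first $j \in [J]$ with $a_j > 0$, and at most $\ln(a_j/a_{j-1})$ for all later $j$. So the average of these probabilities over $j \in [J]$ is at most $(1+\sqrt{R})/J \leq r^{-2}$.

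For each $j \in [J]$, sample $L \defeq R^{C+1}$ such orders, all independently. This gives $JL \leq R^{C+2}$ clusterings. Let $\mathcal{E}_x$ be the event that more than a $2r^{-2}$ fraction of them are unsafe at $x$. Since $J \geq r^4$, Hoeffding's inequality yields
\[
\mathbb{P}[\mathcal{E}_x] \,\leq\, \exp(-2JLr^{-4}) \,\leq\, \exp(-2R^{C+1}).
\]
The event $\mathcal{E}_x$ depends only on the labels of the points in $S \cap B(x,R)$. It is therefore mutually independent of the events $\mathcal{E}_y$ with $y \notin B(x,2R)$, and $|B(x,2R)| \leq 2^{(2R)^C}$. By the Local Lemma, any finitely many of the events $\mathcal{E}_x$ can be avoided simultaneously. Each of them is determined by finitely many comparisons, and the space of $JL$-tuples of linear orders on $S$ is compact. Hence some choice of the orders avoids all of them.
\end{proof}

It remains to assemble the three pieces.

\begin{proof}[Proof of Lemma~\ref{lemma:key}]
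Assume that $\pad_X(r^K) \leq 2^r$. By stretching, we obtain bounded partitions $\mathcal{P}_b$, indexed by $b \in \set{\pm1}^r$, such that each ball of radius $2R \leq r^K$ is cut by at most a $2r^{-K} \leq r^{-2}$ fraction of them.

For a seed $c$, let $\mathcal{P}^c$ be the partition in which $x$ and $y$ share a cell when $\iota_c(x) = \iota_c(y)$ and $x$, $y$ share a cell of $\mathcal{P}_{\iota_c(x)}$. This partition is bounded. It can cut $B(x,r)$ only if $\iota_c$ or $\mathcal{P}_{\iota_c(x)}$ does. Let
\[
S \,\defeq\, \bigl\{x \in X \,:\, \text{$\mathcal{P}_{\iota_c(x)}$ cuts $B(x,r)$ for more than a $2r^{-2}$ fraction of the seeds $c$}\bigr\}.
\]
By Lemma~\ref{lemma:select}\ref{sel:a}, if $x \notin S$, then $B(x,r)$ is cut by at most a $3r^{-2}$ fraction of the partitions $\mathcal{P}^c$.

Take any $x_0 \in X$ and let $T$ be the set of all $b$ such that $\mathcal{P}_b$ cuts $B(x_0,2R)$. Then $|T| \leq r^{-2}2^r$. If $x \in S \cap B(x_0,R)$, then $B(x,r) \subseteq B(x_0,2R)$, so $\iota_c(x) \in T$ for more than a $2r^{-2}$ fraction of the seeds. Lemma~\ref{lemma:select}\ref{sel:b} now shows that $|S \cap B(x_0,R)| \leq 2^{\sqrt{R}}$. We may therefore apply Lemma~\ref{lemma:carve} to $S$; let $\Psi$ be the resulting list.

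For each seed $c$ and each $\psi \in \Psi$, partition $\dom(\psi)$ into the fibers of $\psi$, and partition $X \setminus \dom(\psi)$ according to $\mathcal{P}^c$. This gives a bounded partition $\mathcal{P}^{c,\psi}$ of $X$. Suppose that $\psi$ is safe at $x$. If $x \in S$, then $x \in \dom(\psi)$, so $\mathcal{P}^{c,\psi}$ does not cut $B(x,r)$. If $x \notin S$, then $\mathcal{P}^{c,\psi}$ can cut $B(x,r)$ only if $\mathcal{P}^c$ does. In both cases, $B(x,r)$ is cut by at most a $2r^{-2} + 3r^{-2} \leq 1/r$ fraction of the partitions $\mathcal{P}^{c,\psi}$. Thus,
\[
\pad_X(r) \,\leq\, n^H R^{C+2} \,\leq\, (2R^{C+1})^H R^{C+2} \,\leq\, r^M
\]
for a constant $M$ that depends only on $C$.
\end{proof}

\section{Further remarks}\label{sec:further}

The following standard argument shows that our bounds have the right shape as functions of $r$.

\begin{prop}\label{prop:lower}
For all $j \geq 1$ and $k \geq j$, we have $\sdim_{\Z^k}(j) \geq j$ and $\sdim_{\Z \wr \Z}(3j) \geq j$. In particular, the dimension growth of $\Z \wr (\Z \wr \Z)$ is at least linear.
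\end{prop}
\begin{proof}
Call two points of $\Z^j$ adjacent if they are at $\ell^\infty$-distance $1$. By the Hex theorem \cite{Gal79}, every coloring of $\Z^j$ with $j$ colors has monochromatic connected sets of arbitrarily large diameter. Embed $\Z^j$ into $\Z^k$ as a coordinate subgroup, and into $\Z \wr \Z$ as the set of all $(a,0)$ with $a$ supported on $\set{0,\ldots,j-1}$. Adjacent points are sent to points at distance at most $j$ and $3j$ respectively, and neither embedding decreases distances. So $j$ bounded families cannot suffice at these scales. The last claim follows because $\Z \wr \Z$ is a subgroup of $\Z \wr (\Z \wr \Z)$.
\end{proof}

Theorem~\ref{theo:grids} also has a Borel version. Given a graph $G$, let $G^r$ be the graph that joins distinct vertices at distance at most $r$.

\begin{prop}
Let $G$ be the Schreier graph of a free Borel action of $\Z^k$ with respect to the standard generators, and let $M$ be as in Theorem~\ref{theo:grids}. For each $r \geq 2$, there is a Borel coloring of $V(G)$ with at most $2(r+\log k)^M + 2$ colors such that the monochromatic components of $G^r$ have uniformly bounded diameter.
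\end{prop}
\begin{proof}
Borel graphs of polynomial growth have asymptotic separation index at most $1$; see \cite[Corollary 3.4]{BY24}, which combines results of \cite{CJMST23} and \cite{BY23}. This means that there is a Borel partition $V(G) = U_0 \sqcup U_1$ such that the components of $G^r[U_0]$ and $G^r[U_1]$ are finite. Each such component is isometric to a subset of $\Z^k$. It therefore admits a coloring with $\sdim_{\Z^k}(r)+1$ colors whose monochromatic components in $G^r$ have diameter at most a constant depending only on $k$ and $r$. By the Luzin--Novikov theorem, these colorings can be chosen in a Borel way. We use disjoint palettes on $U_0$ and $U_1$.
\end{proof}

Several problems are not settled by our results. We do not know whether $\sdim_{\Z^k}(2)$ is bounded as $k \to \infty$. We have not proved that free Borel actions of $\Z \wr (\Z \wr \Z)$ have subexponential \emph{Borel} dimension growth, as predicted by \cite[Conjecture F]{GMRS26}. The obstacle is that the proofs in \S\ref{sec:apply} use the coordinates $(a,q)$, which need not be available in a Borel way. Finally, it remains open whether every finitely generated amenable group has subexponential dimension growth.

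\begin{thebibliography}{CJMST23}

\bibitem[BY23]{BY23} A.~Bernshteyn and J.~Yu, \emph{Large-scale geometry of Borel graphs of polynomial growth}, arXiv:2302.04727.

\bibitem[BY24]{BY24} A.~Bernshteyn and J.~Yu, \emph{Embedding Borel graphs into grids of asymptotically optimal dimension}, arXiv preprint (2024).

\bibitem[CKR05]{CKR05} G.~Calinescu, H.~Karloff, and Y.~Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem[CJMST23]{CJMST23} C.~T.~Conley, S.~C.~Jackson, A.~S.~Marks, B.~M.~Seward, and R.~D.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem[CSV12]{CSV12} Y.~Cornulier, Y.~Stalder, and A.~Valette, \emph{Proper actions of wreath products and generalizations}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3159--3184.

\bibitem[DIIM04]{DIIM04} M.~Datar, N.~Immorlica, P.~Indyk, and V.~S.~Mirrokni, \emph{Locality-sensitive hashing scheme based on $p$-stable distributions}, Proc. 20th Symposium on Computational Geometry (2004), 253--262.

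\bibitem[Dra06]{Dra06} A.~Dranishnikov, \emph{Groups with a polynomial dimension growth}, Geom. Dedicata \textbf{119} (2006), 1--15.

\bibitem[DS12]{DS12} A.~Dranishnikov and M.~Sapir, \emph{On the dimension growth of groups}, arXiv version 4 (2012), a corrected and expanded version of J. Algebra \textbf{347} (2011), 23--39.

\bibitem[EL75]{EL75} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, North-Holland (1975), 609--627.

\bibitem[Gal79]{Gal79} D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

\bibitem[GMRS26]{GMRS26} J.~Greb\'ik, A.~S.~Marks, V.~Rozho\v{n}, and F.~Shinko, \emph{Borel dimension growth and hyperfiniteness}, arXiv:2608.22565.

\bibitem[Gro99]{Gro99} M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser (1999).

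\bibitem[KL07]{KL07} R.~Krauthgamer and J.~R.~Lee, \emph{The intrinsic dimensionality of graphs}, Combinatorica \textbf{27} (2007), 551--585.

\bibitem[Mag39]{Mag39} W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. \textbf{40} (1939), 764--768.

\bibitem[NW94]{NW94} N.~Nisan and A.~Wigderson, \emph{Hardness vs randomness}, J. Comput. System Sci. \textbf{49} (1994), 149--167.

\bibitem[Oza12]{Oza12} N.~Ozawa, \emph{Metric spaces with subexponential asymptotic dimension growth}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250011.

\bibitem[Tre01]{Tre01} L.~Trevisan, \emph{Extractors and pseudorandom generators}, J. ACM \textbf{48} (2001), 860--879.

\end{thebibliography}

\end{document}
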